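\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An Exact Sum Rule and Optimal Mixing Bounds for Neutrinos
in Models with Large Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study neutrino masses and mixings with one large extra dimension, for
three generations and a general lepton number conserving set of brane
fermions, right-handed neutrinos included. If the bulk fermions are
massless out to a distance $L$ from the brane, the spectrum obeys an exact
sum rule that is independent of everything further away. When the brane
has no light singlet, it forces a neutrino of mass $m$ to have a sterile
admixture of at least $m^2L^2/3$, to leading order, and this constant is
optimal. For bulk masses of arbitrary profile and flavor structure we
derive a second inequality, which for Dirac neutrinos is saturated exactly
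by a constant mass. The left-right model of Mohapatra, Nandi and
P\'erez-Lorenzana acquires realistic Dirac masses when one boundary
condition is changed. We replace its bound on the string scale by one that
needs no assumption about Yukawa couplings.
\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions of nearly macroscopic size were proposed as a way to
lower the fundamental scale of gravity \cite{add}. They have drawn new
attention through the dark dimension scenario \cite{dark}, which has one
dimension of size $0.1$--$10\ \mu$m and a fundamental scale near
$10^9$--$10^{10}$ GeV. Tests of Newton's law reach down to a radius
$R\simeq30\ \mu$m \cite{lee}, and neutrinos can reach further. A singlet
fermion in the bulk gives them a Dirac mass suppressed by the volume
\cite{ddg}, and it also mixes them with a Kaluza-Klein (KK) tower
\cite{ds,bcs}. For the minimal model of this kind, fits to oscillation
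data require $R\lesssim0.2\ \mu$m \cite{fits}; see also \cite{newfits}.

Mohapatra, Nandi and P\'erez-Lorenzana (MNP) \cite{mnp} found a different
spectrum by placing a left-right symmetric model on the brane, so that the
bulk fermion couples to the right-handed neutrino. For one generation they
obtained a massless active neutrino and a tower at half-integer multiples
of $1/R$. Assuming a Dirac mass of a few MeV, they concluded that the
string scale $M_*$ exceeds $10^8$ GeV. Three generations were later
treated with additional Majorana masses on the brane \cite{mpl}.

Many other variants have been solved since. Lukas {\it et al.}\
\cite{lrrr} allowed general constant bulk masses, but no brane singlets.
Dirac bulk masses relax the limit on $R$ \cite{carena} and have recently
been confronted with data \cite{eller}, as have Majorana masses
\cite{majorana}. These limits are obtained one model at a time, with fixed
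boundary conditions and constant masses that are usually aligned with the
Yukawa couplings. They leave open how far the KK mixing can be reduced by
brane fermions, distant branes, or bulk masses that depend on position and
flavor.

In this paper we answer that question for branes that conserve lepton
number and carry no light singlet. We obtain an exact sum rule,
Eq.~(\ref{sum}), and two matrix inequalities, Eqs.~(\ref{bound}) and
(\ref{var}). None of them relies on an expansion in the mixing or on a
truncation of the tower. To our knowledge they are new. The sum rules we
know from earlier work express unitarity and the absence of an active
Majorana mass term \cite{bkpp,majorana}. Two of our tools are borrowed.
The idea that the cosine transform of a spectral measure at short times
depends only on the region near the boundary goes back to Krein (see
\cite{langer}), and the argument for bulk masses is a Riccati comparison
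of the kind used in Sturm-Liouville theory.

We first recall the two basic models in a common notation. All fermions
are written as left-handed Weyl fields. The brane at $y=0$ carries fields
$\varphi$, which include $\nu=(\nu_e,\nu_\mu,\nu_\tau)$. Each bulk fermion
is a pair $(S,T)$, with $S$ even and $T$ odd at $y=0$. The mass terms are
\begin{equation}
-{\cal L}=\tfrac12\varphi^TM\varphi+S(0)^TC\varphi
+\int_0^L\!dy\;T^T\partial_yS+{\rm h.c.},
\label{lag}
\end{equation}
and the brane coupling makes the odd field jump to $T(0^+)=C\varphi$. On
the usual orbifold, $L=\pi R$ and $T(L)=0$.

The minimal model has $\varphi=\nu$, $M=0$ and $C=\sqrt L\,m_0$. For
$m_0L\ll1$ its light states have Dirac masses $m\simeq m_0$ and sterile
admixtures $m^2L^2/3$, and its tower lies near $n/R$. The MNP model has
$\varphi=(\nu,\nu^c)$ and the brane terms
\begin{equation}
\nu^{cT}m_D\,\nu+\sqrt L\,v_R\,\nu^{cT}\kappa\,S(0),
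\qquad \zeta\equiv(\kappa v_R)^{-1}m_D .
\label{lr}
\end{equation}
Here $v_R$ is the scale of $SU(2)_R$ breaking and $\kappa\sim
M_*/M_{P\ell}$. The matrix $\zeta$ generalizes the quantity called
$\tan\zeta$ in \cite{mnp}. A combination of $\nu$ and the zero mode of $S$
stays massless, by the mechanism of \cite{ww}. It is mostly active if
$\zeta$ is small, and this condition gives the MNP bound on $M_*$.

Our class of models is defined by the following three conditions.
\begin{enumerate}
\item[(i)] The brane carries any finite number of standard model singlets.
Every component of $\varphi$ and $S$ has lepton number $\pm1$, with $+1$
for $\nu$, and each $T$ has the opposite number to its partner $S$. The
matrices $M$ and $C$ conserve lepton number and are otherwise arbitrary.
\item[(ii)] The region $0<y<L$ contains any finite number of bulk
fermions. They may have Dirac and Majorana masses with any flavor
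structure and any dependence on $y$. The largest singular value of this
bulk mass matrix is nowhere greater than a constant $\mu$.
\item[(iii)] At $y\geq L$ there is an arbitrary singlet sector, which we
call hidden. It may be a boundary condition, other branes or more bulk,
and it may violate lepton number. It couples to the rest only through the
bulk fields at $y=L$.
\end{enumerate}
A circle is included by folding it onto an interval with twice as many
fields. A warped metric is included by taking $y$ to be the conformal
coordinate, since a rescaling of the fermions then leaves the warp factor
only in the mass terms. We work throughout at tree level and with thin
branes.

Let ${\cal M}$ be the complete mass matrix. Denote its physical masses by
$m_k$, and let $U_k$ be the column of the three active components of the
$k$-th eigenstate. For a function $u(m)$ we define the $3\times3$ matrix
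\begin{equation}
\av{u}=\sum_k u(m_k)\,U_kU_k^\dagger ,\qquad \av{1}=1,
\end{equation}
with an integral in place of the sum for a continuous spectrum. The vacuum
oscillation amplitudes are the entries of $\av{e^{-im^2\tau}}$, where
$\tau$ is the baseline divided by $2E$. We write $A\succeq B$ when $A-B$
is positive semidefinite.

It is convenient to introduce a second, barred copy of each field, with
the opposite lepton number, and the self-adjoint operator
$H=\left(\begin{smallmatrix}0&{\cal M}^\dagger\\{\cal M}&0
\end{smallmatrix}\right)$. For even $u$, the matrix $\av{u}$ is the $\nu\nu$
block of $u(H)$. Odd functions of $H$ exchange the two copies and have no
such block. In terms of $\Phi=(\varphi,\bar\varphi)$, $a=(T,\bar T)$ and
$b=(\bar S,S)$, the operator acts on the brane and in $0<y<L$ as
\begin{equation}
\Phi\mapsto\hat M\Phi+\hat C^\dagger b(0),\qquad
\begin{pmatrix}a\\b\end{pmatrix}\mapsto
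(J\partial_y+V)\begin{pmatrix}a\\b\end{pmatrix},\qquad
a(0)=\hat C\Phi .
\label{H}
\end{equation}
Here $\hat M=\left(\begin{smallmatrix}0&M^*\\M&0\end{smallmatrix}\right)$,
$\hat C={\rm diag}(C,C^*)$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
Hermitian matrix $V(y)$ contains the bulk masses, and $\|V\|\leq\mu$.

For two vectors $X,Y$ in the domain of $H$, the difference of inner
products $(HX,Y)-(X,HY)$ vanishes. By Eq.~(\ref{H}) the brane contributes
$-X^\dagger JY(0)$ to it, and the interval $(0,y)$ contributes
$X^\dagger JY(0)-X^\dagger JY(y)$. The contribution of everything beyond
$y$, hidden sector included, is therefore
\begin{equation}
(HX,Y)_{>y}-(X,HY)_{>y}=X^\dagger JY(y),\qquad 0\leq y\leq L .
\label{green}
\end{equation}
This is the only property of the hidden sector that we shall use.

We begin with massless bulk fermions, $\mu=0$. Let $\eta$ be a unit vector
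in the space of active flavors, and follow $X(t)=e^{-iHt}\eta$. The
combinations $w_\pm=a\pm ib$ obey $\partial_tw_\pm=\mp\partial_yw_\pm$.
Thus $w_+$ moves away from the brane and $w_-$ moves toward it, both at
unit speed. Eq.~(\ref{green}) gives\footnote{If $\eta$ does not satisfy
the boundary condition in Eq.~(\ref{H}), one approximates it by vectors
that do and that are supported arbitrarily close to the brane.}
\begin{equation}
\frac{d}{dt}\|X\|^2_{\rm hidden}
=\tfrac12\left(|w_+(L,t)|^2-|w_-(L,t)|^2\right).
\end{equation}
The bulk and the hidden sector are empty at $t=0$, so $w_+(L,t)=0$ for
$t<L$. A norm cannot become negative, and hence $w_-(L,t)=0$ for $t<L$ as
well. It follows that $w_-(0,t)=0$ for $t<2L$. During this time
$b(0)=-ia(0)=-i\hat C\Phi$, and the brane fields obey the closed equation
$\dot\Phi=-(i\hat M+\hat C^\dagger\hat C)\Phi$.

By (i), only the components of $\Phi$ with lepton number $+1$ are excited.
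The unbarred ones are the left-handed brane fermions and the barred ones
are the right-handed brane fermions. Let $m_B$ be the Dirac mass matrix
that joins them, and let $\Lambda_L,\Lambda_R\succeq0$ be the
corresponding blocks of $\hat C^\dagger\hat C$. We have obtained the
{\it exact sum rule}
\begin{equation}
\sum_kU_kU_k^\dagger\cos m_kt=\left[e^{-At}\right]_{\nu\nu},
\qquad
A=\begin{pmatrix}\Lambda_L&im_B^\dagger\\ im_B&\Lambda_R\end{pmatrix},
\qquad 0\leq t\leq2L .
\label{sum}
\end{equation}
The individual masses and mixings on the left depend on the hidden sector.
The right side contains only a finite matrix of brane couplings.

The sum rule simplifies when the brane has no light singlet. To state this
condition, label the fields in $A$ other than $\nu$ by $r$, assume that
$A_{rr}$ is invertible, and put
\begin{equation}
D=A_{\nu r}A_{rr}^{-1},\qquad \delta=\|D\|,\qquad
\Gamma=A_{\nu\nu}-DA_{r\nu}.
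\end{equation}
The condition is $\delta\ll1$. The minimal model has $\delta=0$ and
$\Gamma=Lm_0^\dagger m_0$. The MNP model has
\begin{equation}
\Lambda_R=Lv_R^2\,\kappa\kappa^\dagger,\qquad
\Gamma=\zeta^\dagger\zeta/L,\qquad \delta=\|\Lambda_R^{-1}m_D\| .
\end{equation}
For the values used in \cite{mnp}, namely $\kappa v_R=100$ MeV, $m_D=10$
MeV and $R=0.1$ mm, one finds $\delta\simeq6\times10^{-13}$.

The matrix $\Gamma$ is always Hermitian and positive semidefinite. Indeed,
reversing the sign of the right-handed fields turns $A$ into $A^\dagger$
and leaves $\Gamma$ unchanged, so $\Gamma=\Gamma^\dagger$. Moreover
$\eta^\dagger\Gamma\eta=\Phi^\dagger A\Phi$ for
$\Phi=(\eta,-A_{rr}^{-1}A_{r\nu}\eta)$, and $A+A^\dagger\succeq0$.

Now write $(\nu(t),r(t))=e^{-At}(\eta,0)$, so that $|r(t)|\leq1$. The
vector $z=\nu-Dr$ satisfies $\dot z=-\Gamma\nu=-\Gamma z-\Gamma Dr$, which
integrates to
\begin{equation}
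\nu(t)-e^{-\Gamma t}\eta
=Dr(t)-\int_0^t\!ds\;\Gamma e^{-\Gamma(t-s)}Dr(s).
\end{equation}
Since $\int_0^\infty\|\Gamma e^{-\Gamma s}\|\,ds\leq
\int_0^\infty{\rm tr}\,(\Gamma e^{-\Gamma s})\,ds\leq3$, we arrive at
\begin{equation}
\left\|\av{\cos mt}-e^{-\Gamma t}\right\|\leq4\delta,
\qquad 0\leq t\leq2L .
\label{sum2}
\end{equation}

Two known results serve as checks. For $L\to\infty$, Eq.~(\ref{sum2}) is
the Fourier transform of the Lorentzian mass distribution of the continuum
limit \cite{bcs}. For small $\zeta$, the MNP states of mass $(2n-1)/2R$
have weights $8\zeta^2/[\pi^2(2n-1)^2]$. Together with the massless state
they sum to a triangular wave, which equals $1-\zeta^2t/L$ up to $t=2L$.

We can now relate the KK mixing to the light masses. Choose any length
$\ell\leq L$ and define
\begin{equation}
h(x)=1-\sin^2x\left(\frac23+\frac1{x^2}\right).
\end{equation}
An elementary integration shows that
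\begin{equation}
h(m\ell)=\int_0^{2\ell}\frac{dt}{\ell}\left(1-\frac t{2\ell}\right)
(1-\cos mt)-\frac13\,(1-\cos2m\ell),
\label{hint}
\end{equation}
so $\av{h(m\ell)}$ is determined by the sum rule. For every eigenvalue
$\gamma\geq0$ of $\Gamma$, concavity gives
$1-e^{-\gamma t}\geq(t/2\ell)(1-e^{-2\gamma\ell})$ on the range of
integration. The integral of $t/2\ell$ against the weight in
Eq.~(\ref{hint}) is exactly $1/3$, and the weight itself integrates to
one. Eq.~(\ref{sum2}) then yields
\begin{equation}
\av{h(m\ell)}\succeq-\tfrac{16}3\,\delta .
\label{hpos}
\end{equation}

Clearly $h\leq1$. On $0\leq x\leq\pi/2$ the Taylor series of $h$
alternates, with terms that decrease from the second on, so that
$h(x)\leq-x^2/3+8x^4/45$. This shows that $h\leq0$ for $x\leq1.36$. For
$1.36\leq x\leq\pi/2$ the same follows from $\sin^2x>0.95$ and
$2/3+x^{-2}>1.07$. Dividing the states at the mass $\pi/2\ell$, we obtain
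{\it our first inequality, valid for every hidden sector and every
$\ell\leq L$}:
\begin{equation}
\sum_{m_k>\pi/2\ell}U_kU_k^\dagger\;\succeq
\sum_{m_k\leq\pi/2\ell}|h(m_k\ell)|\,U_kU_k^\dagger-\tfrac{16}3\,\delta,
\qquad |h(x)|\geq\frac{x^2}3-\frac{8x^4}{45}.
\label{bound}
\end{equation}
Apart from the negligible term in $\delta$, no coupling appears in it. A
light state of mass $m\ll1/L$ must be accompanied by an admixture of at
least $m^2L^2/3$, to leading order, in the same flavor direction. The
minimal model attains this value, so the constant $1/3$ cannot be raised.
The admixture cannot be hidden in nearly degenerate states, because it
lies above the mass $\pi/2\ell$.

Let us turn to nonzero bulk masses. Waves now scatter back to the brane at
all times, and a different argument is needed. In this part the absence of
light singlets is expressed by $\Lambda_R\succeq\lambda$ with $\lambda$
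large. In the MNP model $\lambda\sim v_R^2/M_*$, and we set
$\lambda=\infty$ if the brane has no right-handed fermions. For an
auxiliary scale $p>0$ define
\begin{equation}
q(m)=\frac{m^2}{m^2+p^2},\qquad
W(y)=\mu+\rho\coth\rho(L-y),\qquad
\theta(y)=p^2\frac{\partial\ln W}{\partial p^2},
\end{equation}
where $\rho=\sqrt{\mu^2+p^2}$. As $p$ grows, $W$ increases and $W/p$
decreases, so $0\leq\theta\leq1/2$. Both $1/W$ and $\theta$ vanish at
$y=L$. With a prime for $d/dy$, they satisfy
\begin{equation}
(1/W)'=-1+\frac{2\mu}W+\frac{p^2}{W^2},\qquad
\theta'=\theta W-(1-\theta)\frac{p^2}W .
\label{ric}
\end{equation}
The second equation is obtained by applying $p^2\partial/\partial p^2$ to
$(\ln W)'=W-2\mu-p^2/W$.

Consider the vectors
\begin{equation}
f=\frac{p^2}{H^2+p^2}\,\eta,\qquad g=\frac{pH}{H^2+p^2}\,\eta,
\qquad\text{for which}\qquad Hf=pg,\quad Hg=p(\eta-f).
\label{fg}
\end{equation}
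The $\nu$ component of $\eta-f$ is $\av{q}\eta$, and
\begin{equation}
\|\eta-f\|^2=\eta^\dagger\av{q^2}\eta,\qquad
\|\eta-f\|^2+\|g\|^2=\eta^\dagger\av{q}\eta .
\label{norms}
\end{equation}
In the bulk put $F=|f(y)|^2$ and $G=|g(y)|^2$. Let $N_f(y)=\|f\|^2_{>y}$
and $N(y)=\|f\|^2_{>y}+\|g\|^2_{>y}$, so that $N_f'=-F$ and $N'=-F-G$.
Since $\eta$ vanishes off the brane, Eq.~(\ref{green}) gives
\begin{equation}
f^\dagger Jg=pN,\qquad\text{and hence}\qquad p^2N^2\leq FG .
\label{flux}
\end{equation}
The bulk equations are $g'=J(pf+Vg)$ and $f'=-J(pg-Vf)$. They imply
$G'\geq-2p^2N-2\mu G$, and the same inequality for $F$. Using
Eqs.~(\ref{ric}) and (\ref{flux}), we find
\begin{equation}
\left(N-\frac GW\right)'\leq-F+\frac{2p^2N}W-\frac{p^2G}{W^2}
\leq-\left(\sqrt F-\frac{p\sqrt G}W\right)^2\leq0 .
\end{equation}
The function $N-G/W$ is nonnegative at $y=L$, and so it is nonnegative
everywhere. The same holds with $F$ in place of $G$. Together with
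Eq.~(\ref{flux}) this gives
\begin{equation}
G\leq WN,\qquad p^2N/W\leq F\leq WN .
\label{FG}
\end{equation}
A second comparison now follows:
\begin{equation}
(N_f-\theta N)'=-(1-\theta)F+\theta G-\theta'N
\leq N\left[-(1-\theta)\frac{p^2}W+\theta W-\theta'\right]=0 .
\end{equation}
The function $N_f-\theta N$ is also nonnegative at $y=L$. From here on all
these quantities are taken at $y=0$, where we conclude that
\begin{equation}
N_f\geq\theta N .
\label{Nf}
\end{equation}

It remains to bound the brane part of $g$. Denote the brane components of
lepton number $\pm1$ by $f_\pm$ and $g_\pm$. The vector $g$ lies in the
barred copy, so $g_+$ consists of right-handed fields. The boundary
condition in Eq.~(\ref{H}) then gives $\lambda|g_+|^2\leq G\leq WN$. If
lepton number is conserved everywhere, $g_-=0$.

In general, split $f^\dagger Jg(0)=j_++j_-$ according to lepton number.
The brane terms leading to Eq.~(\ref{green}) separate in the same way, and
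$\eta$ has no component of number $-1$. Hence
$j_-=-p(|f_-|^2+|g_-|^2)$ and $j_+=pN+|j_-|$. The Schwarz inequality and
Eq.~(\ref{FG}) give $|j_+|+|j_-|\leq\sqrt{FG}\leq WN$, so that
$|g_-|^2\leq\frac12(W/p-1)N$. In both cases we have shown that
$N+\|g\|^2_{\rm brane}\leq(\theta/\vartheta)N$, where
\begin{equation}
\vartheta=\begin{cases}
\theta/(1+W/\lambda)&\text{if lepton number is conserved everywhere},\\[2pt]
\theta/\left(\frac12+\frac W{2p}+\frac W\lambda\right)&\text{in general}.
\end{cases}
\label{vt}
\end{equation}

Let $\beta=\|\eta-f\|^2_{\rm brane}$. By Eqs.~(\ref{norms}) and
(\ref{Nf}),
\begin{equation}
\eta^\dagger\av{q^2}\eta-\beta=N_f
\geq\vartheta\left(N+\|g\|^2_{\rm brane}\right)
=\vartheta\left(\eta^\dagger\av{q}\eta-\beta\right).
\end{equation}
Since $\beta\geq|\av{q}\eta|^2$ and $\vartheta<1$, we obtain {\it our
second inequality, valid for every $p>0$ and all bulk masses allowed by
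(ii)}:
\begin{equation}
\av{q^2}-\av{q}^2\;\succeq\;\vartheta\,\av{q}\left(1-\av{q}\right).
\label{var}
\end{equation}
The left side vanishes identically for three neutrinos with a unitary
mixing matrix, so it measures the departure from ordinary three-flavor
mixing. The right side is nonzero as soon as a neutrino is massive.

In the lepton number conserving case, Eq.~(\ref{var}) cannot be improved.
Take the minimal model with the bulk term $T^T(\partial_y+\mu)S$, which
localizes the zero mode of $S$ at the brane. In the bulk, $f$ has only a
$T$ component, proportional to $\sinh\rho(L-y)$, and $g$ has only an
$\bar S$ component, equal to $WT/p$. The brane conditions then give
\begin{equation}
\av{(m^2+p^2)^{-1}}=(p^2+\Gamma W)^{-1}.
\label{prop}
\end{equation}
Inserting this in the identity
$\av{q}-\av{q^2}=-p^2\partial\av{q}/\partial p^2$ shows that
Eq.~(\ref{var}) is an equality, for every $p$ and every Yukawa matrix.

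To turn Eq.~(\ref{var}) into a bound on an admixture, suppose that $\eta$
has weight $1-\epsilon$ in states of mass $m$ and weight $\epsilon$ in
heavier ones. If the observed neutrinos are the three lightest states with
active components, such an $\eta$ exists for each of them: one takes it
orthogonal to the $U_k$ of the other two. Let $q_0=q(m)$. From
$\av{q}^2\succeq2q_0\av{q}-q_0^2$ we get $\eta^\dagger\av{P(q)}\eta\geq0$,
where
\begin{equation}
P(q)=q^2-\vartheta q-(1-\vartheta)(2q_0q-q_0^2).
\end{equation}
This function is convex, with $P(q_0)=-\vartheta q_0(1-q_0)$ and
$P(1)=(1-\vartheta)(1-q_0)^2$. It is therefore at most $P(1)$ on
$[q_0,1]$, and
\begin{equation}
\frac\epsilon{1-\epsilon}\geq
\frac\vartheta{1-\vartheta}\,\frac{m^2}{p^2}.
\label{eps}
\end{equation}
For Dirac neutrinos, that is, with lepton number conserved everywhere, the
limit $p\to0$ gives
\begin{equation}
\frac\epsilon{1-\epsilon}\geq\frac{\omega\,m^2}{1+W_0/\lambda},\qquad
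\omega=\frac{\sinh2\mu L-2\mu L}{2\mu^2\,(e^{2\mu L}-1)},\qquad
W_0=\mu(1+\coth\mu L).
\label{omega}
\end{equation}
The ratio $W_0/\lambda$ is negligible in the models of interest. The
coefficient $\omega$ equals $L^2/3$ at $\mu=0$ and tends to $1/4\mu^2$ for
$\mu L\gg1$. The lowest pole of Eq.~(\ref{prop}) has
$\epsilon=\omega m^2+O(m^4)$, so $\omega$ is optimal. At small mixing,
then, no profile, flavor structure or distant brane does better than a
constant bulk mass. When lepton number is violated away from the brane,
Eq.~(\ref{eps}) with $p=\mu$ still gives
$\epsilon/(1-\epsilon)\geq0.09\,m^2/\mu^2$ for $\mu L\gg1$.

We now return to the left-right model and show that its own fields suffice
for realistic masses. Take three bulk fermions with $\mu=0$ and $\kappa$
proportional to the unit matrix. Write $m_D={\rm diag}(d_i)\,U_0^\dagger$
with $U_0$ unitary. The three towers decouple. With $c^2=\kappa^2v_R^2L$,
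a state of mass $m$ in the tower with Dirac mass $d$ obeys
\begin{equation}
-S''=m^2S,\qquad cS(0)=\frac{m^2-d^2}d\,\nu,\qquad
S'(0)=\frac{c\,m^2}d\,\nu .
\end{equation}
The MNP condition $T(L)=0$ means $S'(L)=0$. It gives the massless state
and $m^2-d^2=c^2m\cot mL$. If we choose instead the opposite parity at the
far fixed point, $S(L)=0$, then $S\propto\sin m(L-y)$ and there is no
massless state. The masses and the active weights
$Z=|\nu|^2/(|\nu|^2+\int|S|^2dy)$ are given exactly by
\begin{equation}
d^2-m^2=c^2m\tan mL,\qquad
\frac1Z=1+\left(1-\frac{m^2}{d^2}\right)
\left(\frac{mL}{\sin2mL}-\frac12\right).
\label{flip}
\end{equation}
The oscillation amplitudes follow by summing over the roots $m_{in}$ of
each tower:
\begin{equation}
\av{e^{-im^2\tau}}=U_0\;{\rm diag}
\Big(\sum_nZ_{in}\,e^{-im_{in}^2\tau}\Big)\,U_0^\dagger .
\end{equation}
The function $m^2+c^2m\tan mL$ rises from zero to infinity on
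$0<m<1/2R$. Any three Dirac masses in this range, and any mixing matrix
$U_0$, can therefore be obtained. For small $mL$,
\begin{equation}
m_i\simeq\frac{d_i}{\kappa v_R}\,\frac1{\pi R},\qquad
1-Z_i\simeq\frac{m_i^2L^2}3,
\end{equation}
so this model also saturates Eq.~(\ref{bound}) to leading order.

For $m\ll d$, Eq.~(\ref{flip}) coincides with the spectrum of the minimal
model that has the same $\Gamma$. Conversely, the minimal model with
$S(L)=0$ gives $m\cot mL=-\gamma$, which is the MNP spectrum for $m\ll d$.
A half-integer tower is thus not by itself a signal of right-handed
neutrinos on the brane.

Finally we come to the string scale. In the geometry of \cite{mnp} the
other dimensions have size $1/M_*$, so $M_{P\ell}^2=M_*^3R$. We use
$M_{P\ell}=2.4\times10^{18}$ GeV. For example, $R=0.1\ \mu$m gives
$M_*\simeq2\times10^9$ GeV. With $v_R=M_*$, a Dirac mass
$d_3\simeq0.17$ GeV then yields $m_3=0.05$ eV.

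A lower bound on $M_*$ needs an experimental limit on the admixture. At
least about $40\%$ of $\nu_\mu$ lies in states of mass $0.05$ eV or more,
and we take these to be lighter than $0.19$ eV. MINOS and MINOS+ limit the
$\nu_\mu$ content of a single sterile state to about the percent level
over a wide range of masses \cite{minos}. As a reference value, and not as
the result of a fit, suppose that all states above $0.19$ eV together
carry less than $2\%$ of $\nu_\mu$.

One has $|h(x)|>0.05$ for $0.41\leq x\leq\pi/2$. Eq.~(\ref{bound}) with
$\ell=8.2\ {\rm eV}^{-1}$ would then require more than $2\%$, so $L$ must
be shorter than this length. For massless bulk fermions and $L=\pi R$ we
get
\begin{equation}
R<0.52\ \mu{\rm m},\qquad M_*>1.3\times10^9\ {\rm GeV}.
\label{num}
\end{equation}
Unlike the bound of \cite{mnp}, this does not depend on $m_D$, $\kappa$ or
$v_R$ as long as $\delta$ is negligible. It holds whatever is placed at
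the far fixed point. A much larger empty dimension requires bulk masses.
For $m=0.05$ eV, $\epsilon<0.05$ and $\mu L\gg1$, our bounds give
$\mu>0.1$ eV for Dirac neutrinos and $\mu>0.06$ eV in general.

The sum rule also confines the right-handed scale from both sides. Up to
terms of order $\delta$, its value at $t=2L$ reads
\begin{equation}
\av{\sin^2mL}=\tfrac12\left(1-e^{-2\zeta^\dagger\zeta}\right)
\preceq\zeta^\dagger\zeta .
\end{equation}
Adding one third of this identity to Eq.~(\ref{hpos}) gives
$\av{h(mL)+\frac13\sin^2mL}\succeq\frac16(1-e^{-2\zeta^\dagger\zeta})$.
The function on the left is at most $1$, and it is of order $(mL)^4$ for
light states. To leading order, therefore,
\begin{equation}
\pi R\,m_{\rm max}\lesssim\|(\kappa v_R)^{-1}m_D\|
\lesssim\sqrt{3\epsilon_{\rm max}},
\end{equation}
where $m_{\rm max}$ is the largest light mass and $\epsilon_{\rm max}$ is
the largest admixture in any flavor direction. The upper limit extends the
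MNP condition to every hidden sector. The lower limit arises because the
neutrinos are massive.

To summarize, for massless bulk fermions and a brane with no light
singlet, the spectrum obeys the sum rule (\ref{sum2}), in which the whole
brane sector enters through one $3\times3$ matrix. The observed masses
then set a floor on the mixing with the tower. We have determined this
floor sharply for massless bulk fermions with any hidden sector, and for
Dirac neutrinos with any bounded bulk masses.

The two conditions on the brane cannot be dropped. A Majorana mass for
$\nu$, or a light singlet on the brane, can give neutrino masses that do
not involve the bulk at all. We do not claim that the second line of
Eq.~(\ref{vt}) is optimal, and the best constant with both bulk masses and
lepton number violation remains open.

The numbers in Eq.~(\ref{num}) rest on the stated reference value. They
are weaker than dedicated fits of the minimal model \cite{fits}, and their
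merit is that they apply to the whole class. Assigning a confidence level
to them would require a fit over all spectra allowed by Eq.~(\ref{sum2}),
with matter effects included. We have not carried out such a fit, nor have
we examined supernova and cosmological limits.

\end{document}
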